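\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Kob}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cd}{\,\cdot\,}
\DeclareMathOperator{\dv}{div}

\title[The Strauss conjecture for obstacles in $4$-dimensions]
{A short proof of the Strauss conjecture for nontrapping obstacles in $4$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Du, Metcalfe, Sogge and Zhou \cite{DMSZ} that the Strauss conjecture holds outside of nontrapping obstacles in $\R^4$. The proof is an energy argument on the hyperboloids $t^2-|x|^2=s^2$. On such a hyperboloid the conformal energy controls $s$ times the ordinary $\dot H^1$ norm of the solution, viewed as a function of $x$. Since $\dot H^1(\R^4)\subset L^4(\R^4)$, a quadratic nonlinearity is then $O(s^{-2})$ in $L^2$. This misses what the energy inequality requires by only a logarithm, and so any power above $2$ will do.

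Several proofs of the theorem are known. The original one, also presented in \cite[\S2]{WY}, is the shortest we are aware of. It moves the weighted estimates of Keel, Smith and Sogge \cite{KSS} down by one derivative, bounds the $\dot H^{-1}$ norm of the forcing term by a dual trace inequality, and transfers the result from Minkowski space to the exterior domain. It then commutes with translations and rotations, which do not preserve the boundary condition, and obtains decay from Sobolev inequalities on spheres and annuli. The proofs in \cite{HMSSZ}, \cite{LMSTW} and \cite{MW}, which cover more general settings, use weighted Strichartz estimates and the same vector fields. None of these tools appears below. We work in the exterior domain throughout, and the only vector field that we commute with the equation is $\partial_t$. Apart from textbook facts, we quote only the linear local energy estimate \eqref{le}, which is also how the nontrapping hypothesis enters in \cite{DMSZ}.

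We turn to the statement. Let $\Kob\subset\R^4$ be a compact obstacle with smooth boundary, put $\Omega=\R^4\backslash\Kob$ and $\square=\partial_t^2-\Delta$, and consider
\begin{equation}\label{eq}
\begin{cases}
\square u=F(u), \quad (t,x)\in\R_+\times\Omega,\\
u(t,x)=0,\quad x\in\partial\Omega,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
Here $F$ is $C^2$ near the origin, and there are constants $a,B>0$ such that
\begin{equation}\label{F}
\sum_{0\le j\le2}|u|^j\,|F^{(j)}(u)|\le B|u|^\sigma,\qquad |u|\le a.
\end{equation}
For this equation, the compatibility condition of order $3$ says that $f$, $g$ and $\Delta f+F(f)$ vanish on $\partial\Omega$.

\begin{theorem}[\cite{DMSZ}]\label{main}
Let $\Kob$ be nontrapping, let $F$ satisfy \eqref{F} with $\sigma>2$, and fix $R>0$. There is an $\varepsilon_0>0$, depending only on $\Kob$, $R$ and the constants in \eqref{F}, with the following property.\footnote{In \cite{DMSZ} the radius $R$ is fixed in advance and is not listed among the parameters. The dependence on it cannot be dropped when $2<\sigma<3$, as one sees by rescaling a solution of $\square u=|u|^\sigma$ with $f=0$ that blows up.} If $f$ and $g$ vanish for $|x|>R$, satisfy the compatibility condition of order $3$, and
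\begin{equation}\label{data}
\|f\|_{H^3(\Omega)}+\|g\|_{H^2(\Omega)}\le\varepsilon<\varepsilon_0,
\end{equation}
then \eqref{eq} has a global solution with $(u,\partial_tu)\in C([0,\infty);H^3\times H^2)$.
\end{theorem}

The proof also gives the pointwise bound
\begin{equation}\label{decay}
|u(t,x)|\le C\varepsilon\,(1+t)^{-1/2}\bigl(1+|t-|x||\bigr)^{-1/2}.
\end{equation}

The conjecture of Strauss \cite{St}, which followed John's theorem \cite{J} for $n=3$, predicts global existence for small data in $\R_+\times\R^n$ when $\sigma$ exceeds the positive root $p_c$ of $(n-1)p^2-(n+1)p-2=0$. For $n=4$ one has $p_c=2$, and this case is due to Zhou \cite{Z}. All dimensions were treated by Georgiev, Lindblad and Sogge \cite{GLS} and by Tataru \cite{T}, whose proof also uses hyperboloids. Blow-up for $\sigma<p_c$ was shown by Sideris \cite{Si}. In the absence of a boundary, there are proofs based on weighted energy estimates by Lai and Zhou \cite{LZ} and, for $n=3$, by Lai \cite{L} and by Adamson, Metcalfe and Wang \cite{AMW}.

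Our tools are borrowed from earlier work. The conformal multiplier was introduced by Morawetz \cite{M} for star-shaped obstacles, and energy estimates on hyperboloids by Klainerman \cite{K}. The form of the conformal energy that we use is due to Ma and Huang \cite{MH} and Wong \cite{W}, and Lemmas \ref{coercive} and \ref{identity} are their computations with a boundary added. The boundary term grows only like $t$, while the energy has weight $t^2$. We absorb it using local energy decay, much as Blue and Sterbenz \cite{BS} absorb the error caused by trapping on the Schwarzschild spacetime. Cutting off in time to remove the data, and trading time derivatives for spatial ones by elliptic regularity, are standard in obstacle problems; see \cite{KSS}. What we have not found in the literature is that this energy and the unweighted Sobolev inequality already reach the critical power when $n=4$, with no angular regularity.

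\section{Main estimates}

We write $r=|x|$, $\nabla=\nabla_x$ and $v'=(\partial_tv,\nabla v)$. The outward unit normal of $\Omega$ is $\nu$, surface measure on $\partial\Omega$ is $dA$, and $\|\cd\|_p$ is the norm of $L^p(\Omega,dx)$. After increasing $R$, we may assume that $R>1$ and $\Kob\subset\{r<R\}$.

A \emph{finite energy solution} of $\square v=G$, where $G\in L^1_{\rm loc}(L^2)$, is one that belongs to $C(H^1_0)\cap C^1(L^2)$. We use freely the existence and uniqueness of such solutions, the energy inequality and finite propagation speed. Since $\Kob$ is nontrapping, finite energy solutions of $\square w=0$ satisfy
\[
\|w'\|_{L^2(\R\times\{x\in\Omega:\,r<R\})}\le C\|w'(0,\cd)\|_2;
\]
see Burq \cite[Theorem 3]{B}. By Duhamel's principle, a finite energy solution which vanishes for $t\le0$ therefore obeys
\begin{equation}\label{le}
\sup_t\|w'(t,\cd)\|_2+\|w'\|_{L^2(\R\times\{x\in\Omega:\,r<R\})}
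\le C\int_0^\infty\|\square w(t,\cd)\|_2\,dt .
\end{equation}

Set $s=\sqrt{t^2-r^2}$ and
\[
\Gamma=\{(t,x)\in\R\times\overline\Omega:\ t\ge r+R\},\qquad \Gamma_S=\Gamma\cap\{s\le S\}.
\]
On $\Gamma$ we have $R\le s\le t\le s^2$, so each $\Gamma_S$ is compact. Let $\D$ be the class of functions in $C^\infty(\R\times\overline\Omega)$ that are supported in $\Gamma$ and vanish on $\R\times\partial\Omega$. If $G\in C^\infty(\R\times\overline\Omega)$ is supported in $\Gamma$, then the Dirichlet solution of $\square v=G$ with zero data at $t=0$ belongs to $\D$.

We denote the restriction of a function to the hyperboloids by
\[
[v](s,x)=v\bigl(\sqrt{s^2+r^2},x\bigr),\qquad s\ge1,\ x\in\Omega,
\]
and in formulas involving such restrictions $t$ stands for $\sqrt{s^2+r^2}$. Then
\begin{equation}\label{chain}
\partial_s[v]=\frac st[\partial_tv],\qquad \nabla[v]=[\nabla v]+\frac xt[\partial_tv],
\end{equation}
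and $s\,ds=t\,dt$ for fixed $x$. With $V=[v]$, the conformal energy $E$ is defined by
\[
E(v,s)^2=\|XV\|_2^2+s^2\|\nabla V\|_2^2,\qquad XV=s\partial_sV+2x\cdot\nabla V+3V.
\]
A finite energy solution supported in $\Gamma$ is in $H^1$ on bounded subsets of $\R\times\Omega$. So by Fubini's theorem, for almost every $s$ its energy $E(v,s)$ is finite and $V(s,\cd)\in H^1_0(\Omega)$.

\begin{lemma}\label{coercive}
For such $v$ and $s$,
\begin{equation}\label{co}
\|\nabla V\|_2+\|V\|_4+\|V/t\|_2+\bigl\|(s/t)^2[\partial_tv]\bigr\|_2\le Cs^{-1}E(v,s).
\end{equation}
\end{lemma}

\begin{proof}
Extend $V$ by zero to $\R^4$. The Sobolev and Hardy inequalities give $\|V\|_4+\|V/r\|_2\le C\|\nabla V\|_2$. As $r\le t$, this handles the first three terms. For the last one, use $s\le t$ and
\[
(s/t)^2[\partial_tv]=t^{-1}(XV-2x\cdot\nabla V-3V).\qedhere
\]
\end{proof}

\begin{lemma}\label{identity}
If $v\in\D$, then
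\begin{equation}\label{id}
\frac d{ds}E(v,s)^2=2s\int_\Omega[\square v]\,XV\,dx+2s\int_{\partial\Omega}(x\cdot\nu)\,|\partial_\nu V|^2\,dA.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(s,x)$ the wave operator is $\partial_s^2+\frac2s\,x\cdot\nabla\partial_s+\frac4s\,\partial_s-\Delta$. In other words,
\begin{equation}\label{box}
s[\square v]=\partial_s(XV)-s\Delta V.
\end{equation}
We also have
\[
\nabla V\cdot\nabla XV=\frac s2\,\partial_s|\nabla V|^2+x\cdot\nabla|\nabla V|^2+5|\nabla V|^2
=\frac1{2s}\,\partial_s\bigl(s^2|\nabla V|^2\bigr)+\dv\bigl(x|\nabla V|^2\bigr).
\]
On $\partial\Omega$ the Dirichlet condition gives $|\nabla V|=|\partial_\nu V|$ and $XV=2(x\cdot\nu)\partial_\nu V$. Green's formula thus yields
\[
-\int_\Omega\Delta V\,XV\,dx=\frac1{2s}\frac d{ds}\bigl(s^2\|\nabla V\|_2^2\bigr)-\int_{\partial\Omega}(x\cdot\nu)\,|\partial_\nu V|^2\,dA.
\]
Now multiply \eqref{box} by $2XV$ and integrate over $\Omega$.
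\end{proof}

If $\Kob$ is star-shaped about the origin, then $x\cdot\nu\le0$ and the boundary term can be dropped. In general we estimate it by combining \eqref{le} with Rellich's identity, used as in \cite{LLT}.

\begin{lemma}\label{trace}
If $w\in\D$ and $\delta>0$, then for all $S>1$
\begin{equation}\label{tr}
\iint_{\Gamma_S\cap(\R\times\partial\Omega)}|\partial_\nu w|^2\,dA\,dt\le C_\delta\iint_{\Gamma_S}t^{1+\delta}|\square w|^2\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth vector field $b(x)$, supported in $\{r<R\}$, which equals $\nu$ on $\partial\Omega$. Then
\[
(b\cdot\nabla w)\,\square w=\partial_t(w_t\,b\cdot\nabla w)-\dv\Bigl((b\cdot\nabla w)\nabla w+\tfrac12b\,(w_t^2-|\nabla w|^2)\Bigr)+O\bigl(|\nabla b|\,|w'|^2\bigr).
\]
On $\partial\Omega$ the vector field under the divergence has normal component $\frac12|\partial_\nu w|^2$. Integrate over $[0,T]\times\Omega$, bound all the other terms by \eqref{le}, and let $T\to\infty$. This gives
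\[
\int_0^\infty\!\!\int_{\partial\Omega}|\partial_\nu w|^2\,dA\,dt
\le C\Bigl(\int_1^\infty\|\square w(t,\cd)\|_2\,dt\Bigr)^2
\le C_\delta\iint_\Gamma t^{1+\delta}|\square w|^2\,dx\,dt.
\]
Apply this inequality to the solution $\tilde w\in\D$ of $\square\tilde w=\zeta(s)\square w$, where $0\le\zeta\le1$ is smooth, equals $1$ for $s\le S$, and vanishes for $s\ge S+h$. The hyperboloids are spacelike, so $\tilde w=w$ on $\Gamma_S$ by finite propagation speed. Letting $h\to0$ proves \eqref{tr}.
\end{proof}

These lemmas give the linear estimate on which the existence proof rests.

\begin{theorem}\label{linear}
Let $0<\delta\le1/2$. Let $v$ be a finite energy solution of $\square v=G$ which is supported in $\Gamma$, and suppose that $G\in L^2(\Gamma_S)$ for every $S$. Then for almost every $S>1$
\begin{equation}\label{lin}
E(v,S)^2\le C_\delta\int_1^Ss^{3+\delta}\,\|[G](s,\cd)\|_2^2\,ds.
\end{equation}
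\end{theorem}

\begin{proof}
Suppose first that $v\in\D$. Fix $\chi\in C_0^\infty(\R^4)$ with $\chi(y)=1$ for $|y|\le1/2$ and $\chi(y)=0$ for $|y|\ge3/4$, and set
\[
w=t^{1/2}\chi(x/t)\,v\in\D.
\]
At points of $\Gamma$ with $x\in\partial\Omega$ we have $r<t/2$ and $v=\partial_tv=0$. Hence $|\partial_\nu w|^2=t|\partial_\nu V|^2$ there, by \eqref{chain}. On the support of $w$ we have $s\le t\le2s$. Since $t^{1/2}\chi(x/t)$ is homogeneous of degree $1/2$, on this set
\[
|\square w|\le Cs^{1/2}|G|+Cs^{-1/2}\bigl(|v'|+|v|/t\bigr).
\]
By \eqref{chain} and \eqref{co}, it follows that
\[
\|[\square w]\|_2\le Cs^{1/2}\|[G]\|_2+Cs^{-3/2}E(v,s).
\]
Since $s\,ds=t\,dt$, Lemma \ref{trace} now shows that
\begin{equation}\label{bd}
\int_1^Ss\int_{\partial\Omega}|\partial_\nu V|^2\,dA\,ds
\le C\int_1^S\Bigl(s^{2+\delta}\|[G]\|_2^2+s^{-2+\delta}E(v,s)^2\Bigr)\,ds.
\end{equation}
The first term on the right of \eqref{id} is at most $s^{3+\delta}\|[G]\|_2^2+s^{-1-\delta}E(v,s)^2$. Also $E(v,1)=0$ and $-2+\delta\le-1-\delta$. Integrating \eqref{id} and using \eqref{bd}, we get
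\[
E(v,S)^2\le C\int_1^Ss^{3+\delta}\|[G]\|_2^2\,ds+C\int_1^Ss^{-1-\delta}E(v,s)^2\,ds.
\]
As $s^{-1-\delta}$ is integrable on $[1,\infty)$, Gronwall's inequality gives \eqref{lin}.

In the general case, choose smooth $G_j$, compactly supported in the interior of $\Gamma$, which tend to $G$ in every $L^2(\Gamma_S)$. By the energy inequality, the corresponding solutions $v_j\in\D$ tend to $v$ in $H^1$ on bounded sets. Thus $E(v_j-v,\cd)\to0$ in $L^2_{\rm loc}$, hence almost everywhere along a subsequence, and \eqref{lin} passes to the limit.
\end{proof}

\section{The Strauss conjecture in 4-dimensions}

Multiply $F$ by a smooth cutoff which is supported in $(-a,a)$ and equals $1$ on $[-a/2,a/2]$. We may then assume that $F\in C^2_0(\R)$ and that \eqref{F} holds for all $u$, with a larger $B$. The modified equation has a global solution for soft reasons, which we recall in the next lemma. It will then suffice to prove \eqref{decay} for this solution. Indeed, \eqref{decay} gives $|u|\le a/2$ for small $\varepsilon$, so that $u$ also solves the original equation.

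\begin{lemma}\label{soft}
Let $F$ be modified as above, and let $(f,g)$ be as in Theorem \ref{main} with $\varepsilon\le1$. Then \eqref{eq} has a global solution $u$, supported in $\{r\le t+R\}$, such that $\partial_t^ku$ is a finite energy solution of $\square\partial_t^ku=\partial_t^kF(u)$ for $k=0,1,2$. Moreover $\partial_t^ju\in C([0,\infty);H^{3-j})$ for $0\le j\le3$, and for every $T$
\begin{equation}\label{loc}
\sup_{0\le t\le T}\ \sum_{j\le3}\|\partial_t^ju(t,\cd)\|_{H^{3-j}}
+\sum_{k\le2}\|\partial_t^kF(u)\|_{L^\infty([0,T];L^2)}\le C_T\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto F(u)$ is globally Lipschitz on $L^2$, and $F(0)=0$. Picard iteration therefore gives a global finite energy solution with the stated support and with $\|u\|_{H^1}+\|u_t\|_2\le C_T\varepsilon$ on $[0,T]$.

We next use a standard consequence of Duhamel's formula (see \cite[Chapter 4]{CH}). Suppose that $\square v=G$ with $G,\partial_tG\in L^1_{\rm loc}([0,\infty);L^2)$, and that $v$ has data $(\phi,\psi)\in(H^2\cap H^1_0)\times H^1_0$. Then $\partial_tv$ is the finite energy solution with forcing term $\partial_tG$ and data $(\psi,\Delta\phi+G(0,\cd))$.

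This applies to $u$, since $|\partial_tF(u)|\le C|u_t|$, and it gives $\|u_t\|_{H^1}+\|u_{tt}\|_2\le C_T\varepsilon$. Since $H^1\subset L^4$, the function
\[
\partial_t^2F(u)=F'(u)u_{tt}+F''(u)u_t^2
\]
then has $L^2$ norm at most $C_T\varepsilon$. The data $(g,\Delta f+F(f))$ of $u_t$ lie in $(H^2\cap H^1_0)\times H^1_0$ by the compatibility condition, and their norm there is $O(\varepsilon)$. So the same fact applies to $u_t$, and $\|u_{tt}\|_{H^1}+\|u_{ttt}\|_2\le C_T\varepsilon$. The remaining assertions follow from elliptic regularity for the Dirichlet problems $\Delta u_t=u_{ttt}-F'(u)u_t$ and $\Delta u=u_{tt}-F(u)$.
\end{proof}

From now on we translate time so that the data are given at $t=2R$. Then $u$ is supported in $\Gamma$. Fix $\eta\in C^\infty(\R)$ which vanishes for $t\le 5R/2$ and equals $1$ for $t\ge3R$, and put
\[
v_k=\eta(t)\,\partial_t^ku\quad(k=0,1,2),\qquad M(s)=\sum_{k\le2}E(v_k,s).
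\]
If $s>3R$ then $t>3R$, and so $v_k=\partial_t^ku$. For these $s$ we write $U_k=[\partial_t^ku]$, $0\le k\le3$.

\begin{lemma}\label{sup}
For almost every $s>3R$,
\begin{equation}\label{pt}
\|U_0\|_\infty+\sum_{k\le2}\|U_k\|_4\le Cs^{-1}M(s).
\end{equation}
\end{lemma}

\begin{proof}
The $L^4$ bounds are part of \eqref{co}. For the $L^\infty$ bound we use the norms
\[
\|V\|_{(m)}=\sup_{y\in\R^4}\|V\|_{H^m(\{x\in\Omega:\,|x-y|<1\})}.
\]
For $V\in H^1_0(\Omega)$, the Sobolev inequality and the local elliptic estimates in the interior and at the boundary (see \cite[Chapter 8]{GT}) give
\begin{equation}\label{ell}
\|V\|_\infty\le C\|V\|_{(3)},\qquad
\|V\|_{(m+2)}\le C\bigl(\|\Delta V\|_{(m)}+\|V\|_{(1)}\bigr),\quad m=0,1.
\end{equation}
Since $L^4\subset L^2$ on unit balls, \eqref{co} implies
\begin{equation}\label{start}
\sum_{k\le2}\|U_k\|_{(1)}+\|(s/t)^2U_3\|_{(0)}\le Cs^{-1}M(s).
\end{equation}

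By Lemma \ref{soft}, $u$ is in $H^3$ on bounded subsets of space-time. We may thus apply \eqref{chain} twice and use the equation to find that, for almost every $s$,
\begin{equation}\label{lap}
\Delta U_k=\frac{s^2}{t^2}\,U_{k+2}+\frac{2x}t\cdot\nabla U_{k+1}+\Bigl(\dv\frac xt\Bigr)U_{k+1}-[\partial_t^kF(u)],\qquad k=0,1.
\end{equation}
The coefficients here and their gradients are bounded uniformly in $s\ge1$. Since $F'$ is bounded and $F(0)=0$, we also have $\|F'(U_0)U_1\|_{(0)}\le C\|U_1\|_{(0)}$ and $\|F(U_0)\|_{(1)}\le C\|U_0\|_{(1)}$. Taking $k=1$ in \eqref{lap} and using \eqref{ell} and \eqref{start}, we obtain $\|U_1\|_{(2)}\le Cs^{-1}M(s)$. Taking $k=0$, we then obtain
\[
\|U_0\|_\infty\le C\|U_0\|_{(3)}\le C\bigl(\|U_2\|_{(1)}+\|U_1\|_{(2)}+\|U_0\|_{(1)}\bigr)\le Cs^{-1}M(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\min(\sigma-2,1/2)>0$, and set
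\[
I(S)=\sum_{k\le2}\int_1^Ss^{3+\delta}\,\|[\square v_k]\|_2^2\,ds
=\sum_{k\le2}\iint_{\Gamma_S}s^{2+\delta}\,t\,|\square v_k|^2\,dx\,dt.
\]
We have $\square v_k=\eta\,\partial_t^kF(u)+2\eta'\partial_t^{k+1}u+\eta''\partial_t^ku$, and $\Gamma_S$ is compact. So \eqref{loc} shows that $I$ is finite, continuous and nondecreasing, and that $I(3R)\le C_0\varepsilon^2$. By Theorem \ref{linear},
\begin{equation}\label{MI}
M(s)^2\le CI(s)\quad\text{for almost every } s.
\end{equation}

On the other hand, \eqref{F} implies that
\[
\sum_{k\le2}|\partial_t^kF(u)|\le C|u|^{\sigma-2}\sum_{k\le2}|\partial_t^ku|^2.
\]
Hence, by \eqref{pt} and \eqref{MI}, for almost every $s>3R$
\begin{equation}\label{nl}
\sum_{k\le2}\|[\square v_k]\|_2\le C\|U_0\|_\infty^{\sigma-2}\sum_{k\le2}\|U_k\|_4^2\le Cs^{-\sigma}I(s)^{\sigma/2}.
\end{equation}
Our choice of $\delta$ gives $3+\delta-2\sigma\le-1-\delta$. Therefore, for all $S\ge3R$,
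\[
I(S)\le C_0\varepsilon^2+C\int_{3R}^Ss^{-1-\delta}I(s)^\sigma\,ds\le C_0\varepsilon^2+C_1I(S)^\sigma.
\]
If $\varepsilon$ is so small that $C_1(2C_0\varepsilon^2)^\sigma<C_0\varepsilon^2$, then $I$ never takes the value $2C_0\varepsilon^2$. By continuity, $I(S)<2C_0\varepsilon^2$ for all $S$.

Since $u$ is continuous, \eqref{pt} and \eqref{MI} now give $|u|\le C\varepsilon/s$ wherever $s>3R$. On the rest of the support of $u$ we have $t\le9R^2$, and the same bound follows from \eqref{loc} and $H^3\subset L^\infty$. Undoing the translation in time, we obtain \eqref{decay}. As noted at the start of this section, the theorem follows.
\end{proof}

\section{Remarks on other dimensions and related results}

The argument is tied to four dimensions in the following way. The conformal energy supplies the decay rate $s^{-1}$ whatever the dimension, so that \eqref{nl} leads to the condition $\sigma>2$. This is the Strauss condition only for $n=4$. For $n=3$, and for Neumann boundary conditions, we refer to \cite{HMSSZ}.

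The compact support of the data, which is a hypothesis of the theorem in \cite{DMSZ}, was used to place the solution inside $\Gamma$. We have not treated data that merely decay at infinity, which are discussed in a remark in \cite{DMSZ} and are allowed in \cite{HMSSZ}. Nor do we address the separate almost global existence theorem of \cite{DMSZ} for quasilinear equations outside of star-shaped obstacles.

\end{document}
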